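\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\begin{document}

\title{Learning to detect an oddball target:\\ a short proof of asymptotic optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One of $K$ Poisson point processes runs at a rate different from the common rate of the rest. A decision maker who knows neither rate observes one process per time slot and must locate the odd one, with probability of false detection at most $1/L$. Vaidhiyan and Sundaresan proved that a policy based on a modified generalised likelihood ratio has expected stopping time $(1+o(1))\log(L)/D^{*}$, for a relative entropy constant $D^{*}$, and that no policy does better. We give a short and self-contained proof of their theorem, for their policy. The bound on the stopping time follows from one inequality that holds on every sample path and one fourth moment computation. No concentration inequality is needed, nor any convergence result for the estimates or the sampling frequencies. The proof also shows that the policy is within $O(\sqrt{\log L})$ slots of the optimum.
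\end{abstract}

\section{Introduction}
Suppose that $K\ge 3$ independent Poisson point processes share a common rate, with the exception of one ``odd'' process, and that both rates are unknown. In each time slot a decision maker watches a single process of their choice. They wish to name the odd process after few slots, while keeping the probability of false detection below a given tolerance.

Vaidhiyan and Sundaresan \cite{VS} solved this problem to first order. Their policy $\pi_M(L)$ estimates the odd index and the two rates, samples from the distribution that would be best if the estimates were exact, and stops when a modified generalised likelihood ratio (GLR) reaches a fixed threshold. Their main theorem says that its expected stopping time grows as $\log(L)/D^{*}$, where $1/L$ is the tolerance, and that the constant $D^{*}$ is the best possible.

Most of the effort in \cite{VS} goes into the upper bound on the stopping time. The empirical rates, the estimated index, the sampling distribution, the sampling frequencies and the normalised statistic are shown to converge almost surely, one after another. A second analysis then establishes uniform integrability, by splitting a tail probability into nine terms and bounding each of them exponentially.

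We replace both analyses by a single inequality. Let $W_n$ be $\log(n+1)$ plus the total deviation, after $n$ slots, of the sample sizes and jump counts from their predictable parts. We show that, on every sample path on which the policy has not stopped by slot $n$,
\begin{align}
\label{eq:intro}
 nD^{*}\le \log((K-1)L)+C\Big(W_n+\sum_{t<n}\frac{W_t}{t}\Big).
\end{align}
The last term has $L^4$ norm of order $\sqrt n$, and Markov's inequality completes the argument.

\subsection{Prior Work}
The policy descends from the sequential designs of Chernoff \cite{Chernoff} and Albert \cite{Albert}. Prabhu et al.\ \cite{Prabhu17,Prabhu20} extended the method of \cite{VS} to exponential families, switching costs and general hypotheses, assuming in \cite{Prabhu20} a continuous selection of the optimal sampling distribution. In \cite{Prabhu17} they also simplified the proof that, for Poisson observations, the sampling probabilities stay away from zero. Our Appendix \ref{app:A} is another short proof of that fact; Taylor's formula for relative entropy, on which it rests, is a tool in their work too.

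A parallel line of work studies Track-and-Stop, introduced by Garivier and Kaufmann \cite{GK} and adapted to composite controlled sensing by Deshmukh et al.\ \cite{Deshmukh}. These policies use forced exploration, deterministic tracking and time-varying thresholds, and so their theorems do not cover $\pi_M(L)$. Degenne and Koolen \cite{DK} used concavity to do without a unique, continuous optimal sampling distribution. They also certify the optimal constant by a mixture of alternatives, as we do in Appendix \ref{app:A}.

The argument closest to ours is that of Poiani et al.\ \cite{Poiani}, which builds on Degenne et al.\ \cite{DKM}. They bound the statistic of Track-and-Stop from below by a sum of slot-wise information terms, and bound each term using only the optimality of the sampling distribution for the current estimate. These two ideas appear in our Lemma \ref{lem:path}, and the credit for them belongs to those works. The analysis in \cite{Poiani} assumes sub-Gaussian observations with means in a known bounded interval. It is carried out on high probability events, each of which controls the estimates over a whole range of slots, and it loses a term of order $n^{3/4}$, up to logarithms.

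Two of our steps are classical, and we include their brief proofs for completeness. The converse is the change of measure of Kaufmann et al.\ \cite{KCG}, applied as in \cite{VS}. The bound on false detection is that of \cite{VS}, phrased through the mixture martingale method of Ville and Robbins \cite{Ville,Robbins}.

\subsection{Our Contribution}
We prove the main theorem of \cite{VS} (Theorem 8 of the preprint) for the same policy and under the same hypotheses, without using any result of that paper. The proof differs from earlier ones in the following ways.
\begin{itemize}
 \item Unlike \cite{VS}, we prove no almost sure limits, use no continuity of the optimal sampling distribution, and need no uniform integrability step.
 \item Unlike \cite{GK,DK,Poiani}, we never require the estimates to be accurate over a range of slots. An inaccurate slot $t$ is paid for by its own term $W_t/t$ in (\ref{eq:intro}). Fourth moments therefore suffice, as in Cantelli's proof of the strong law, and there are no union bounds over time or concentration inequalities.
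 \item The averaged likelihood is handled by truncating an integral. This replaces Stirling's formula and the eight-term expansion of the statistic in \cite{VS}.
 \item The $o(\log L)$ remainder of \cite{VS} improves to $O(\sqrt{\log L})$ at no extra cost.
\end{itemize}

\subsection{Organisation}
Section \ref{sec:model} fixes the notation and Section \ref{sec:converse} contains the converse. Section \ref{sec:ach} describes the policy and ends with the main theorem. Section \ref{sec:conc} concludes. Two proofs are deferred to Appendices \ref{app:A} and \ref{app:B}.

\section{Model}
\label{sec:model}
Fix $K\ge3$, and let $\mathcal P(K)$ be the set of probability distributions on $\{1,\dots,K\}$. A triplet $\psi=(j,\theta_1,\theta_2)$ consists of an index $j$ and two nonnegative rates. It assigns to process $k$ the rate $\psi_k$, equal to $\theta_1$ if $k=j$ and to $\theta_2$ otherwise. A \emph{configuration} is a triplet whose rates are positive and distinct. The true configuration is $\Psi=(i,R_1,R_2)$, and $P$ and $E$ refer to it unless a subscript indicates otherwise.

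Slots have unit length. In slot $n$ the decision maker observes process $A_n$ and counts $X_n$ jumps. Given $A_n$ and the past, $X_n$ is Poisson with mean $\Psi_{A_n}$. After $n$ slots, a policy either stops and declares an index $\delta$, or selects the distribution $\lambda_{n+1}\in\mathcal P(K)$ from which $A_{n+1}$ is drawn. This choice may be randomised. The $\sigma$-field $\mathcal F_n$ records the history up to and including this choice, but not $A_{n+1}$. Let $\tau$ be the number of slots observed. It is convenient to let sampling continue after $\tau$, so that all quantities are defined for all $n$.

For $\alpha\in(0,1)^K$, put $\Vert\alpha\Vert:=\max_k\alpha_k$. Let $\Pi(\alpha)$ consist of the policies with $P_\psi(\delta\neq j)\le\alpha_j$ for every $j$ and every configuration $\psi$ with index $j$. Never stopping counts as an error.

Define the sample sizes, the jump counts and their centred versions by
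\begin{align*}
 N_k^n&:=\sum_{t\le n}1_{\{A_t=k\}}, & U_k^n&:=N_k^n-\sum_{t\le n}\lambda_t(k),\\
 Y_k^n&:=\sum_{t\le n}X_t1_{\{A_t=k\}}, & V_k^n&:=Y_k^n-\Psi_kN_k^n .
\end{align*}
The $U_k^n$ and $V_k^n$ are martingales started at zero. Their increments are $1_{\{A_n=k\}}-\lambda_n(k)$ and $(X_n-\Psi_k)1_{\{A_n=k\}}$, whose conditional moments of orders up to four are bounded by a constant depending only on $R_1$ and $R_2$.

Up to a factor that does not involve $\psi$, the likelihood of the first $n$ slots is
\[
 f_n(\psi):=\prod_{k}\psi_k^{Y_k^n}e^{-N_k^n\psi_k}.
\]
When $\psi$ has positive rates, $f_n(\psi)/f_n(\Psi)$ is thus the density of $P_\psi$ with respect to $P$ on $\mathcal F_n$, and is a martingale with mean one. Write $D(x\Vert y):=x\log(x/y)-x+y$ for the Poisson relative entropy, with $0\log 0=0$. Substituting $Y_k^n=\Psi_kN_k^n+V_k^n$ gives the algebraic identity
\begin{align}
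\label{eq:identity}
 \log\frac{f_n(\Psi)}{f_n(\psi)}=\sum_k\Big[N_k^n\,D(\Psi_k\Vert\psi_k)+V_k^n\log\frac{\Psi_k}{\psi_k}\Big].
\end{align}

\section{The converse - Lower bound}
\label{sec:converse}
An \emph{alternative} to a triplet $\phi$ is a triplet $\psi$ with a different index and with positive, possibly equal, rates. For $\lambda\in\mathcal P(K)$, set
\begin{align*}
 I(\lambda,\phi,\psi):=\sum_k\lambda(k)D(\phi_k\Vert\psi_k),\qquad
 G(\lambda,\phi):=\inf_{\psi}I(\lambda,\phi,\psi),\qquad
 D^{*}(\phi):=\sup_{\lambda\in\mathcal P(K)}G(\lambda,\phi),
\end{align*}
where the infimum is over the alternatives to $\phi$. Thus $G(\lambda,\phi)\ge0$ is the information that one slot sampled from $\lambda$ is guaranteed to give against every alternative. We abbreviate $D^{*}(\Psi)$ to $D^{*}$. This is the constant $D^{*}(i,R_1,R_2)$ of \cite{VS}.

\begin{proposition}
\label{prop:lower}
Let $a=\Vert\alpha\Vert<1/2$. Every policy in $\Pi(\alpha)$ with $E[\tau]<\infty$ satisfies
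\[
 D^{*}\,E[\tau]\ge(1-2a)\log\frac{1-a}{a}.
\]
\end{proposition}

\begin{IEEEproof}
Let $\psi$ be a configuration with index other than $i$, so that $P_\psi(\delta=i)\le a$, while $P(\delta=i)\ge1-a$. Put $\kappa=(1-a)/a>1$, and let $h=\kappa$ on $\{\delta=i\}$ and $h=1/\kappa$ elsewhere. Changing measure on each event $\{\tau=n\}$ gives
\[
 E\Big[h\,\frac{f_\tau(\psi)}{f_\tau(\Psi)}\Big]=E_\psi\big[h1_{\{\tau<\infty\}}\big]\le a\kappa+\frac{1-a}{\kappa}=1 .
\]
We have $E[V_k^\tau]=0$ by optional stopping, which applies because $E[\tau]<\infty$ and the increments have bounded conditional absolute means. Hence (\ref{eq:identity}) and Jensen's inequality yield
\[
 \sum_kE[N_k^\tau]\,D(\Psi_k\Vert\psi_k)=E\Big[\log\frac{f_\tau(\Psi)}{f_\tau(\psi)}\Big]\ge E[\log h]\ge(1-2a)\log\kappa>0 .
\]
The left side is $E[\tau]\,I(\lambda,\Psi,\psi)$, with $\lambda(k)=E[N_k^\tau]/E[\tau]$. By continuity the inequality extends to alternatives with equal rates. Take the infimum over $\psi$ and use $G(\lambda,\Psi)\le D^{*}$.
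\end{IEEEproof}

The next proposition contains all that we need to know about the optimisation over $\lambda$. We allow a rate to be zero, since an estimated rate can be.

\begin{proposition}
\label{prop:lambda}
Let $\phi$ be a triplet with distinct rates. Then $0<D^{*}(\phi)<\infty$, the function $G(\cdot,\phi)$ has a unique maximiser $\lambda^{*}(\phi)$, and $\lambda^{*}(\phi)(k)\ge1/(16K)$ for every $k$.
\end{proposition}

\begin{IEEEproof}
Given in Appendix \ref{app:A}.
\end{IEEEproof}

\section{Achievability - Modified GLRT}
\label{sec:ach}
We recall the statistic and the policy of \cite{VS}. The averaged and maximised likelihoods of index $j$ are
\[
 \bar f_n(j):=\int_0^\infty\!\!\int_0^\infty f_n(j,\theta_1,\theta_2)\,e^{-\theta_1-\theta_2}\,d\theta_1\,d\theta_2,
 \qquad
 \hat f_n(j):=\sup_{\theta_1,\theta_2>0}f_n(j,\theta_1,\theta_2).
\]
Note that $\bar f_n(j)\le\hat f_n(j)$. When $0<N_j^n<n$, we have $\hat f_n(j)=f_n(\hat\psi_j^n)$ for the estimate
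\[
 \hat\psi_j^n:=\bigg(j,\ \frac{Y_j^n}{N_j^n},\ \frac{\sum_{k\ne j}Y_k^n}{\sum_{k\ne j}N_k^n}\bigg).
\]
The modified GLR statistics are
\[
 Z_{jk}(n):=\log\frac{\bar f_n(j)}{\hat f_n(k)},\qquad Z_j(n):=\min_{k\ne j}Z_{jk}(n).
\]

\begin{quote}
\emph{Policy $\pi_M(L)$.} Fix $L\ge1$ and put $b:=\log((K-1)L)$. At the end of slot $n$, let $i^{*}(n)$ maximise $Z_j(n)$ over $j$, with ties broken at random.
\begin{itemize}
 \item If $Z_{i^{*}(n)}(n)\ge b$, stop and declare $i^{*}(n)$.
 \item Otherwise draw $A_{n+1}$ from $\lambda_{n+1}=\lambda^{*}(\hat\psi^n_{i^{*}(n)})$.
\end{itemize}
\end{quote}

The sampling rule needs a convention when the estimate is undefined, as at the start, or has equal rates. We allow any convention that gives each process probability at least $c$, for a fixed $c\in(0,1/(16K)]$. This covers uniform sampling, and the continuous extension to equal rates suggested in \cite{VS}. We let the same rule run on after $\tau$. By Proposition \ref{prop:lambda},
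\begin{align}
\label{eq:explore}
 \lambda_t(k)\ge c\quad\text{for all $t$ and $k$.}
\end{align}
From now on, $C$ denotes a finite positive constant that may change from line to line. It depends only on $K$, $c$, $R_1$ and $R_2$, and never on $n$, $L$ or the sample path.

\begin{proposition}
\label{prop:tail}
Under $\pi_M(L)$, for every $n>b/D^{*}$,
\[
 P(\tau>n)\le\frac{Cn^2}{(nD^{*}-b)^4}.
\]
In particular, $\tau$ is finite almost surely.
\end{proposition}

\begin{IEEEproof}
Given in Appendix \ref{app:B}.
\end{IEEEproof}

\begin{proposition}
\label{prop:error}
If $L=1/\min_k\alpha_k$, then $\pi_M(L)\in\Pi(\alpha)$.
\end{proposition}

\begin{IEEEproof}
If the policy declares $j\ne i$ at slot $n$, then
\[
 \bar f_n(j)/f_n(\Psi)\ge\bar f_n(j)/\hat f_n(i)\ge(K-1)L .
\]
The left side is an average of likelihood ratios, and hence a nonnegative martingale with mean one. By Ville's inequality \cite{Ville}, such a martingale ever reaches a level $x$ with probability at most $1/x$. Summing over the $K-1$ wrong indices, and using $\tau<\infty$, gives $P(\delta\ne i)\le1/L\le\alpha_i$. This holds for every configuration $\Psi$.
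\end{IEEEproof}

\begin{proposition}
\label{prop:upper}
For every $L\ge1$, the policy $\pi_M(L)$ satisfies $E[\tau]\le b/D^{*}+C\sqrt b$.
\end{proposition}

\begin{IEEEproof}
Put $\beta=b/D^{*}$, and note that $\beta\ge(\log2)/D^{*}$. With $x=n-\beta>0$, Proposition \ref{prop:tail} gives $P(\tau>n)\le C(\beta^2x^{-4}+x^{-2})$, a decreasing function of $x$. We use this bound when $x\ge\sqrt\beta+1$, and the trivial bound $1$ for smaller $n$. Then
\[
 E[\tau]=\sum_{n\ge0}P(\tau>n)\le\beta+\sqrt\beta+2+C\int_{\sqrt\beta}^\infty\big(\beta^2x^{-4}+x^{-2}\big)\,dx\le\beta+C\sqrt\beta ,
\]
as required.
\end{IEEEproof}

Putting the two bounds together gives the theorem of \cite{VS}, along with a remainder estimate.

\begin{thm}
\label{thm:main}
Let $K\ge3$ and let $\Psi=(i,R_1,R_2)$ be any configuration. Let $(\alpha^{(n)})_{n\ge1}$ be tolerance vectors with
\[
 \Vert\alpha^{(n)}\Vert\to0
 \qquad\text{and}\qquad
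 \limsup_{n\to\infty}\frac{\Vert\alpha^{(n)}\Vert}{\min_k\alpha_k^{(n)}}<\infty ,
\]
and put $L_n=1/\min_k\alpha_k^{(n)}$. Then $\pi_M(L_n)\in\Pi(\alpha^{(n)})$ for every $n$, and
\begin{align}
\label{eq:main}
 \frac{\log L_n}{D^{*}}-O(1)\le\inf_{\pi\in\Pi(\alpha^{(n)})}E[\tau(\pi)]\le E[\tau(\pi_M(L_n))]\le\frac{\log L_n}{D^{*}}+O\big(\sqrt{\log L_n}\big).
\end{align}
Consequently,
\[
 \lim_{n\to\infty}\ \inf_{\pi\in\Pi(\alpha^{(n)})}\frac{E[\tau(\pi)]}{\log L_n}
 =\lim_{n\to\infty}\frac{E[\tau(\pi_M(L_n))]}{\log L_n}=\frac1{D^{*}} .
\]
\end{thm}

\begin{IEEEproof}
Proposition \ref{prop:error} gives the membership, and with it the middle inequality of (\ref{eq:main}). Proposition \ref{prop:upper} gives the last inequality. For $a=\Vert\alpha^{(n)}\Vert$, the two hypotheses imply
\[
 (1-2a)\log\frac{1-a}{a}=\log\frac1a+o(1)=\log L_n+O(1),
\]
so the first inequality follows from Proposition \ref{prop:lower}. Finally, divide (\ref{eq:main}) by $\log L_n$, which tends to infinity.
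\end{IEEEproof}

\section{Conclusion}
\label{sec:conc}
We reproved the asymptotic optimality of the modified GLR policy for finding an odd Poisson process, and bounded its excess delay by $O(\sqrt{\log L})$. The analysis of the stopping time uses just two properties of the sampling rule: it is optimal for the current estimate, and it gives every process a probability bounded away from zero. We have not determined whether the square root term is necessary, either for this policy or for all policies.

\appendices

\section{Proof of Proposition \ref{prop:lambda}}
\label{app:A}
Write $\phi=(i,\theta_1,\theta_2)$ and $r=(K-2)/(K-1)\in[1/2,1)$. For an alternative with index $j$, the odd rate appears only in the $j$th term of $I$, and that term has infimum zero. Therefore
\[
 G(\lambda,\phi)=\min_{j\ne i}\inf_{y>0}F_j(\lambda,y),\qquad
 F_j(\lambda,y):=\lambda(i)D(\theta_1\Vert y)+\big(1-\lambda(i)-\lambda(j)\big)D(\theta_2\Vert y).
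\]

\emph{The maximiser.} As $y$ moves from $\theta_2$ to $\theta_1$, the function $D(\theta_1\Vert y)-rD(\theta_2\Vert y)$ goes from positive to negative. So there is a point $m=p\theta_1+q\theta_2$, with $p,q>0$ and $p+q=1$, at which
\begin{align}
\label{eq:balance}
 D(\theta_1\Vert m)=rD(\theta_2\Vert m)=:d\in(0,\infty).
\end{align}
For every $\lambda$, the average of $F_j(\lambda,m)$ over $j\ne i$ is
\[
 \lambda(i)D(\theta_1\Vert m)+r(1-\lambda(i))D(\theta_2\Vert m)=d .
\]
Hence $G(\lambda,\phi)\le d$. Equality holds if and only if the numbers $F_j(\lambda,m)$, $j\ne i$, are all equal and $m$ minimises each $F_j(\lambda,\cdot)$. The first condition says that the $\lambda(j)$, $j\ne i$, are equal. Given this, and since $D(x\Vert y)$ is convex in $y$ with derivative $1-x/y$, the second condition reads
\[
 \lambda(i)(m-\theta_1)+r(1-\lambda(i))(m-\theta_2)=0,
\]
that is, $\lambda(i)q=r(1-\lambda(i))p$. Exactly one distribution meets both conditions. Thus $D^{*}(\phi)=d$, and the unique maximiser is
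\begin{align}
\label{eq:lambdastar}
 \lambda^{*}(i)=\frac{rp}{rp+q}\ge\frac p2,\qquad
 \lambda^{*}(j)=\frac{q}{(K-1)(rp+q)}\ge\frac qK\quad(j\ne i).
\end{align}

\emph{The lower bound.} It remains to show that $u:=\min\{p,q\}\ge1/16$. For $x\ge0$ and $y>0$,
\[
 \frac{(x-y)^2}{2\max\{x,y\}}\le D(x\Vert y)\le\frac{(x-y)^2}{y}.
\]
The left inequality is Taylor's formula in $x$ about $y$, the second derivative being $1/x$. The right one follows from $\log s\le s-1$.

Put $\Delta=|\theta_1-\theta_2|$ and $\theta=\max\{\theta_1,\theta_2\}$, so that $u\theta\le m\le\theta$. The point $m$ is at distance $u\Delta$ from one of the two rates, and at distance at least $\Delta/2$ from the other. So one of $D(\theta_1\Vert m)$ and $D(\theta_2\Vert m)$ is at most $u\Delta^2/\theta$, while the other is at least $\Delta^2/(8\theta)$. By (\ref{eq:balance}) they are within a factor of two of each other. Hence $u\ge1/16$, and (\ref{eq:lambdastar}) gives the claim. \hfill\IEEEQEDclosed

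\section{Proof of Proposition \ref{prop:tail}}
\label{app:B}
For $n\ge1$, define
\[
 g_n:=G(\lambda_n,\Psi),\qquad
 W_n:=\log(n+1)+\sum_k\big(|U_k^n|+|V_k^n|\big),\qquad
 S_n:=W_n+\sum_{t=1}^{n-1}\frac{W_t}{t}.
\]
Since $W_n\ge\log2$, any constant is at most $CW_n$. By (\ref{eq:explore}), $\lambda_n\ge c\lambda^{*}(\Psi)$ in every coordinate, and so $g_n\ge cD^{*}$ for all $n$, however poor the estimates are.

The following lemma is deterministic. Part (a) says that the statistic collects the information $g_t$ of each slot, and part (b) says that this information is nearly the best possible.

\begin{lemma}
\label{lem:path}
There is a constant $\eta>0$, depending only on $K,c,R_1,R_2$, such that whenever $W_n\le\eta n$,
\[
 \text{(a)}\quad Z_i(n)\ge\sum_{t=1}^ng_t-CW_n,
 \qquad\qquad
 \text{(b)}\quad g_{n+1}\ge D^{*}-C\,\frac{W_n}{n}.
\]
\end{lemma}

\begin{IEEEproof}
Let
\[
 J=\big[\tfrac12\min\{R_1,R_2\},\,2\max\{R_1,R_2\}\big],\qquad \rho=\tfrac13\min\{R_1,R_2,|R_1-R_2|\},
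\]
and take $\eta\le(c/2)\min\{1,\rho\}$. By (\ref{eq:explore}), $N_k^n\ge cn-W_n\ge cn/2$ for every $k$, whence
\[
 \Big|\frac{Y_k^n}{N_k^n}-\Psi_k\Big|=\frac{|V_k^n|}{N_k^n}\le\frac{2W_n}{cn}\le\rho .
\]
The rates of each $\hat\psi_j^n$ are weighted averages of the ratios $Y_k^n/N_k^n$, and so they lie in $J$. The rates of $\hat\psi_i^n$ are, in addition, within $2W_n/(cn)$ of $R_1$ and $R_2$ respectively, and are therefore distinct.

(a) For $y,N\ge0$ and $R>0$, discarding the range $\theta<R$ gives
\[
 \int_0^\infty\theta^ye^{-(N+1)\theta}\,d\theta\ge R^y\int_R^\infty e^{-(N+1)\theta}\,d\theta=R^ye^{-NR}\,\frac{e^{-R}}{N+1}.
\]
The integral $\bar f_n(i)$ is a product of two such factors. Taking $R=R_1$ in one and $R=R_2$ in the other,
\[
 \log\frac{\bar f_n(i)}{f_n(\Psi)}\ge-R_1-R_2-2\log(n+1)\ge-CW_n .
\]
Next, fix $j\ne i$. Apply (\ref{eq:identity}) to the alternative $\psi=\hat\psi_j^n$, and write $N_k^n=\sum_{t\le n}\lambda_t(k)+U_k^n$. All rates lie in $J$, so the coefficients of $U_k^n$ and $V_k^n$ are at most $C$ in absolute value. Thus
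\[
 \log\frac{f_n(\Psi)}{\hat f_n(j)}\ge\sum_{t=1}^nI(\lambda_t,\Psi,\hat\psi_j^n)-CW_n\ge\sum_{t=1}^ng_t-CW_n .
\]
Adding the last two displays and minimising over $j$ proves (a), with a constant that does not depend on $\eta$.

(b) By (a), $Z_i(n)\ge n(cD^{*}-C\eta)$, which is positive once we reduce $\eta$. Since $\bar f_n\le\hat f_n$, every $j\ne i$ then has
\[
 Z_j(n)\le Z_{ji}(n)\le-Z_{ij}(n)<0 .
\]
Hence $i^{*}(n)=i$, and $\lambda_{n+1}$ maximises $G(\cdot,\hat\psi_i^n)$.

For $x\in J$, moving $y$ to the nearest point of $J$ does not increase $D(x\Vert y)$. The infima defining $G(\lambda,\hat\psi_i^n)$ and $G(\lambda,\Psi)$ may therefore both be taken over the alternatives with rates in $J$. As $D$ is Lipschitz on $J\times J$, the two infima differ by at most $CW_n/n$, uniformly in $\lambda$. Using this twice,
\[
 g_{n+1}\ge G(\lambda_{n+1},\hat\psi_i^n)-C\frac{W_n}{n}
 \ge G(\lambda^{*}(\Psi),\hat\psi_i^n)-C\frac{W_n}{n}
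 \ge D^{*}-2C\frac{W_n}{n},
\]
which is (b).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Proposition \ref{prop:tail}]
Enlarge the constant $C$ of Lemma \ref{lem:path} so that $C\eta\ge D^{*}$. Then (b) holds for \emph{every} $n\ge1$, because its right side is negative when $W_n>\eta n$.

Suppose that $\tau>n$, so that $Z_i(n)<b$. If $W_n\le\eta n$, then (a) at slot $n$ and (b) at the earlier slots give
\[
 b>\sum_{t=1}^{n-1}\Big(D^{*}-C\frac{W_t}{t}\Big)-CW_n=(n-1)D^{*}-CS_n .
\]
If instead $W_n>\eta n$, then $nD^{*}\le CW_n\le CS_n$. Absorbing one $D^{*}$ into $CS_n$, we obtain (\ref{eq:intro}) in both cases:
\begin{align}
\label{eq:key}
 \{\tau>n\}\subseteq\{CS_n\ge nD^{*}-b\}.
\end{align}

It remains to bound the fourth moment of $S_n$. Let $M_t$ be any one of the martingales $U_k^t$ or $V_k^t$. Its increments are orthogonal, so $E[M_t^2]\le Ct$. For real $x$ and $\xi$, the inequality $4x\xi^3\le2x^2\xi^2+2\xi^4$ gives
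\[
 (x+\xi)^4\le x^4+4x^3\xi+8x^2\xi^2+3\xi^4 .
\]
Take $x=M_{t-1}$ and $\xi=M_t-M_{t-1}$, and condition on $\mathcal F_{t-1}$. The term $4x^3\xi$ has mean zero, and we get $E[M_t^4]\le E[M_{t-1}^4]+Ct$. Hence $E[M_t^4]\le Ct^2$. The triangle inequality in $L^4$ now yields $\Vert W_t\Vert_4\le C\sqrt t$, and then
\[
 \Vert S_n\Vert_4\le C\sqrt n+C\sum_{t=1}^{n-1}\frac1{\sqrt t}\le3C\sqrt n .
\]
Markov's inequality for $S_n^4$, applied to (\ref{eq:key}), gives $P(\tau>n)\le Cn^2/(nD^{*}-b)^4$ for all $n>b/D^{*}$.
\end{IEEEproof}

\end{document}
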